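# Monotonicity and non-monotonicity of expected $f$-vectors of random polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal P_n$ be the convex hull of $n$ independent random points in $\mathbb R^d$, $d\ge2$. Its expected face numbers are conjectured to increase with $n$ when the points are uniform in a convex body, and are known to do so for Gaussian points. We show that the conjecture does not extend to log-concave distributions, or to $s$-concave distributions for any $s<1/d$. For every $\beta>0$ there is a density $g^\beta$ on the cube, with $g$ concave, for which all entries of the expected $f$-vector decrease simultaneously on infinitely many long intervals of $n$. In the uniform case $s=1/d$ we prove the conjecture for large $n$, in all dimensions and for all face numbers, for every polytope, every subanalytic convex body and every convex body of positive affine surface area. As a corollary of the first result, monotonicity also fails for random projections of uniform random polytopes.

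## 1. Introduction

Let $\mu$ be a probability measure with a density on $\mathbb R^d$, $d\ge2$, and let $X_1,X_2,\ldots$ be independent points with distribution $\mu$. Put
$$\mathcal P_n:=\operatorname{conv}(X_1,\ldots,X_n),$$
and write $f_k(\mathcal P_n)$ for the number of its $k$-dimensional faces. A new point may destroy more faces than it creates. The monotonicity problem, which goes back to a question of Vu [22], asks whether nevertheless
$$\Delta_k(n):=\mathbb Ef_k(\mathcal P_{n+1})-\mathbb Ef_k(\mathcal P_n)\ge0,\qquad k\in\{0,\ldots,d-1\}.\tag{1.1}$$

For the uniform distribution on a convex body, Devillers, Glisse, Goaoc, Moroz and Reitzner [12] proved (1.1) in the plane. In higher dimensions they proved it for facets and large $n$ whenever the expected facet number is asymptotic to a positive power of $n$, as it is for smooth bodies. Beermann and Reitzner [5] treated facets for the ball and the Gaussian distribution, and Bonnet et al. [8] for further rotationally invariant laws. Kabluchko and Thäle [15] obtained all face numbers in the Gaussian case, and Kabluchko, Thäle and Zaporozhets [16] did so for beta and beta-prime distributions. Recently, Aiger [2] settled the problem for convex bodies in $\mathbb R^3$.

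These results raise the question of how much convexity of $\mu$ is needed. The natural scale is that of Borell [9]. For $0<s<1/d$, the measure $\mu$ is *$s$-concave* if its density is $g^\beta$, where $\beta=1/s-d$ and $g$ is concave on its convex support. The endpoint $s=1/d$ consists of the uniform distributions on convex bodies. The endpoint $s=0$ consists of the log-concave distributions and contains all the other classes.

Our main result is that (1.1) fails in each of these classes with $s<1/d$. We are not aware of any earlier log-concave counterexample.

**Theorem 1.1.** *Let $d\ge2$, $\beta>0$ and $M>1$. There are a concave function $g\ge0$ on $[0,1]^d$, such that $g^\beta$ is a probability density, and constants $c>0$, $\Lambda>M$ with the following property. For points with density $g^\beta$,*
$$\mathbb Ef_k(\mathcal P_{n+1})<\mathbb Ef_k(\mathcal P_n)\qquad\text{for all }k\in\{0,\ldots,d-1\}$$
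*and all sufficiently large integers $n\in\bigcup_{m\ge1}[c\Lambda^m,cM\Lambda^m]$. The density can be chosen positive and smooth in the open cube, invariant under the symmetries of the cube, and arbitrarily close to $1$ in $L^1$.*

Together with [12] and [2], this gives a complete classification in dimensions two and three: for $0\le s\le1/d$, inequality (1.1) holds for all $s$-concave distributions if and only if $s=1/d$.

Our second result concerns the remaining case $s=1/d$.

**Theorem 1.2.** *Let $\mu$ be the uniform distribution on a convex body $K\subset\mathbb R^d$, $d\ge2$. Suppose that $K$ is subanalytic or has positive affine surface area. Then there is $n_0(K)$ such that*
$$\mathbb Ef_k(\mathcal P_n)<\mathbb Ef_k(\mathcal P_{n+1})\qquad\text{for all }n\ge n_0(K)\text{ and all }k\in\{0,\ldots,d-1\}.$$

The first hypothesis covers all polytopes and all semialgebraic bodies. The second covers all bodies with $C^2$ boundary, and all bodies whose boundary contains a positively curved piece. For polytopes the growth of $\mathbb Ef_k(\mathcal P_n)$ is logarithmic, so the criterion of [12] does not apply even to facets.

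**Remark 1.3.** We do not prove (1.1) for all convex bodies and all $n$ when $d\ge4$. Theorem 1.1 shows that a proof must use the exact uniformity of $\mu$, since any property shared by all $s$-concave measures for some $s<1/d$ is insufficient.

Section 2 expresses every face number as a sum over facets and collects some tools. Theorems 1.1 and 1.2 are proved in Sections 3 and 4. In Section 5 we treat projections and show that, for log-concave distributions, the expected face numbers can drop by an arbitrarily large factor.

## 2. Some preliminaries

Throughout, $c$ and $C$ denote positive constants that do not depend on $n$.

### 2.1. Counting faces by facets

Suppose that the support of $\mu$ is a convex body. Fix an interior point $o$ of it and a vector $\theta\ne0$. For almost every $\mathbf x=(x^1,\ldots,x^d)$ there is a unique representation
$$\theta=\sum_{j=1}^d\lambda_j(x^j-o),\tag{2.1}$$
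and all $\lambda_j$ are non-zero. Let $J(\mathbf x)$ be the number of positive $\lambda_j$, and put
$$\psi_k(\mathbf x):=\binom{J(\mathbf x)}{d-1-k}.$$
The *cap* of $\mathbf x$ is the part of the support cut off by $\operatorname{aff}\mathbf x$ on the side away from $o$. Denote its $\mu$-measure by $v(\mathbf x)$, and set
$$G_k(t):=\int\psi_k\,\mathbf 1_{\{v\le t\}}\,d\mu^d,\qquad H_k(t):=t^{-d}G_k(t).$$
Let $\varphi_n(t)=(n-d)\binom nd t^d(1-t)^{n-d-1}$. This is the density of the $(d+1)$-st smallest of $n$ independent uniform variables on $[0,1]$.

The next lemma combines the classical facet formula, as used in [5, 8], with the usual description of the $h$-vector by a linear functional [23, Chapter 8].

**Lemma 2.1.** *Up to errors $O(e^{-cn})$,*
$$\mathbb Ef_k(\mathcal P_n)=\binom nd\int(1-v)^{n-d}\psi_k\,d\mu^d=\int_0^1H_k(t)\varphi_n(t)\,dt.$$

*Proof.* Take $o$ as the origin and suppose that $o\in\operatorname{int}\mathcal P_n$. Almost surely the polar polytope is simple. Consider its vertex corresponding to a facet $\operatorname{conv}\mathbf x$. The edges there point along the negatives of the basis dual to $x^1,\ldots,x^d$. Hence $\langle\cdot,\theta\rangle$ decreases along exactly $J(\mathbf x)$ of them and increases along the others.

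Each face of the polar has a unique highest vertex, and our vertex is the highest one of exactly $\psi_k(\mathbf x)$ faces of dimension $d-1-k$. So $f_k(\mathcal P_n)$ is the sum of $\psi_k$ over those $d$-element subsets of the sample whose cap contains no further sample point.

Both this sum and $f_k(\mathcal P_n)$ are always at most $2^dn^d$. Also $\mathbb P[o\notin\operatorname{int}\mathcal P_n]=O(e^{-cn})$, since it suffices to hit $d+1$ fixed small balls surrounding $o$. Taking expectations gives the first formula, and Fubini's theorem gives the second. ∎

### 2.2. Two criteria for eventual monotonicity

Part (a) below is a version of the criterion in [12].

**Lemma 2.2.**

(a) *Suppose that, for some $\gamma$, $H_k(xt)/H_k(t)\to x^{-\gamma}$ as $t\downarrow0$ for every $x>0$. Then $\mathbb Ef_k(\mathcal P_n)=n^{\gamma+o(1)}$ and $n\Delta_k(n)/\mathbb Ef_k(\mathcal P_n)\to\gamma$.*

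(b) *If $H_k$ is non-increasing and unbounded on some interval $(0,t_0]$, then $\Delta_k(n)>0$ for all large $n$.*

*Proof.* (a) The function $G_k$ is non-decreasing, bounded and regularly varying at $0$ with index $d-\gamma\ge0$. Potter's bounds [7, Theorem 1.5.6] give
$$G_k(x/n)\le C(1+x)^{d-\gamma+1}G_k(1/n),\qquad 0<x\le n.$$
Moreover,
$$\varphi_{n+1}(t)-\varphi_n(t)=\frac{d+1-(n+1)t}{n-d}\,\varphi_n(t).$$
Substituting $t=x/n$ in Lemma 2.1 and using dominated convergence, we get
$$\frac{\mathbb Ef_k(\mathcal P_n)}{H_k(1/n)}\to\frac{\Gamma(d+1-\gamma)}{d!},\qquad \frac{n\Delta_k(n)}{H_k(1/n)}\to\frac1{d!}\int_0^\infty(d+1-x)x^{d-\gamma}e^{-x}dx=\gamma\,\frac{\Gamma(d+1-\gamma)}{d!}.$$
Since $H_k(1/n)=n^{\gamma+o(1)}$, the claim follows.

(b) Put $\tilde H(t)=H_k(\min(t,t_0))$. Let $B_n$ be the $(d+1)$-st smallest of the first $n$ terms of an independent uniform sequence. By Lemma 2.1,
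$$\Delta_k(n)=\mathbb E[\tilde H(B_{n+1})-\tilde H(B_n)]+O(e^{-cn}).$$
The difference in brackets is non-negative because $B_{n+1}\le B_n$. Choose $0<t_1<t_2<t_0$ with $H_k(t_1)>H_k(t_2)$ and $1-t_2>e^{-c}$. The event $\{B_{n+1}\le t_1,\ B_n>t_2\}$ has probability at least $t_1^{d+1}(1-t_2)^{n-d}$, so its contribution dominates the error. ∎

### 2.3. Subanalytic sets

"Subanalytic" means globally subanalytic. For compact sets this is the classical notion. We use the following standard facts [13].

- The class contains the semialgebraic sets and is closed under first-order definitions.
- An infinite subanalytic set contains a non-degenerate compact subanalytic arc.
- A subanalytic function of $t>0$ has a convergent Puiseux expansion near $0$.

Comte, Lion and Rolin [11] proved that the volume of the members of a bounded subanalytic family is a polynomial in subanalytic functions of the parameter and their logarithms; see also [10]. For one parameter $t$ near $0$, the volume therefore has the form
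$$\sum_{i=0}^mA_i(t^{1/N})(\log t)^i,\qquad A_i\text{ meromorphic at }0.\tag{2.2}$$
Such functions form an algebra that is closed under differentiation. Each of them either vanishes near $0$ or is asymptotic to a non-zero multiple of some $t^\rho|\log t|^i$. In particular, each is monotone near $0$.

## 3. Concave densities on the cube

On the cube the expected face numbers grow like $(\log n)^{d-1}$, so their relative growth per unit of $\log n$ tends to zero. We construct a density that superimposes a fixed oscillation in $\log n$. The analysis of caps near a vertex follows the approach to uniform samples in polytopes in [1, 3]. Our unperturbed densities belong to the block-beta family studied in [6].

### 3.1. A family of densities

Call $w:\mathbb R\to(0,\infty)$ *admissible*, with exponent $\alpha>1$ and period $T$, if $e^{-\alpha\sigma}w(\sigma)$ is smooth and $T$-periodic. On $(0,1)^d$ consider the probability density
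$$p(x):=\frac{w(\log q(x))}{Z\,q(x)},\qquad q(x):=\prod_{i=1}^dx_i(1-x_i),\tag{3.1}$$
where $Z$ is the normalizing constant. The ratio $p/q^{\alpha-1}$ is bounded above and below by positive constants.

**Lemma 3.1.** *Let $\chi=w'/w$. Then $p^{1/\beta}$ is concave, provided that*
$$\chi>1\qquad\text{and}\qquad d\chi'\le(\chi-1)\Big(1-\frac{d(\chi-1)}\beta\Big).\tag{3.2}$$

*Proof.* The function $r=q^{1/d}$ is concave, being a geometric mean of positive concave functions. We have $p^{1/\beta}=F(r)$, where
$$\kappa:=\frac{rF'}F=\frac{d(\chi-1)}\beta,\qquad \frac{r^2F''}F=\kappa^2-\kappa+\frac{d^2\chi'}\beta,$$
and $\chi,\chi'$ are evaluated at $d\log r$. By (3.2), $F$ is increasing and concave. ∎

### 3.2. The asymptotic $f$-vector

On the simplex $S=\{y\in(0,\infty)^d:\sum y_i=1\}$ put
$$dy=dy_1\cdots dy_{d-1},\qquad \ell(y)=\sum_i\log y_i,\qquad \varrho(dy)=e^{-\ell(y)}dy.$$
For a matrix $Y$ with columns $y^1,\ldots,y^d\in S$, let $J_0(Y)$ be the number of positive entries of $Y^{-1}(e_1-e_2)$. Set
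$$\Psi_k(Y):=|\det Y|\binom{J_0(Y)}{d-1-k}.$$
This function is bounded and symmetric in the columns. It is positive on a non-empty open set: if $y^1+\delta(e_1-e_2)$ lies in the relative interior of $\operatorname{conv}(y^2,\ldots,y^d)$ for some $\delta>0$, then $J_0(Y)=d-1$.

Define
$$V(\tau):=\frac1d\int_{-\infty}^\tau\int_Sw(\sigma+\ell(y))\,\varrho(dy)\,d\sigma,\qquad N_k(\tau):=\int_{S^d}\Psi_k(Y)\prod_{j=1}^dw(\tau+\ell(y^j))\,\varrho^d(dY),$$
$$\Phi_k(z):=z^d\int_{\mathbb R}N_k(\tau)e^{-zV(\tau)}\,d\tau,\qquad z>0.$$
The functions $e^{-\alpha\tau}V(\tau)$ and $e^{-d\alpha\tau}N_k(\tau)$ are positive, continuous and $T$-periodic. Consequently
$$\Phi_k(e^{\alpha T}z)=\Phi_k(z).\tag{3.3}$$

**Proposition 3.2.** *For the density (3.1), with $z=n/Z$ and $C_0=2^d/(d!\,(d-1)!\,\alpha^{d-1})$,*
$$\mathbb Ef_k(\mathcal P_n)=C_0(\log n)^{d-1}\big(\Phi_k(z)+o(1)\big),\qquad n\Delta_k(n)=C_0(\log n)^{d-1}\big(z\Phi_k'(z)+o(1)\big).$$

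*Proof.* Let $o$ be the centre of the cube and $\theta=(1,2,\ldots,d)$. By Lemma 2.1, up to exponentially small errors, the two quantities are the integrals against $\psi_k\,d\mu^d$ of
$$\binom nd(1-v)^{n-d}\qquad\text{and}\qquad\binom nd(1-v)^{n-d}\,\frac{n(d-(n+1)v)}{n+1-d}.\tag{3.4}$$
Both kernels are bounded in absolute value by $Cn^de^{-nv/4}$. Uniformly for bounded $nv$, they equal $n^d(e^{-nv}+o(1))/d!$ and $n^d((d-nv)e^{-nv}+o(1))/d!$, respectively.

*Step 1: Coordinates.* For almost every $\mathbf x$, a unique vertex of the cube in the cap is farthest from $\operatorname{aff}\mathbf x$. We treat the $2^d$ vertices separately and reflect the given one to the origin. This preserves $\mu$ and only changes signs of coordinates of $\theta$, so these coordinates remain distinct.

The cap is now cut out by $\sum x_i/a_i\le1$ with all $a_i>0$. Write
$$x^j=\operatorname{diag}(a)\,y^j\ \text{ with }y^j\in S,\qquad b_i=\log a_i,\qquad\tau=\sum_ib_i.$$
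The Jacobian of this substitution, a form of the Blaschke–Petkantschin formula, is given by
$$dx^1\cdots dx^d=e^{d\tau}|\det Y|\,db\,dy^1\cdots dy^d.\tag{3.5}$$

*Step 2: Negligible caps.* If all $b_i>0$, then $v\ge c$, and the contribution is exponentially small. Otherwise put $\bar a_i=\min(a_i,1)$ and $\bar\tau=\sum\log\bar a_i$. The cap contains the box $\prod[0,\bar a_i/(2d)]$ and is contained in $\prod[0,\bar a_i]$. Hence $v\ge ce^{\alpha\bar\tau}$, and $p\le Ce^{(\alpha-1)\bar\tau}$ on the cap.

A point $\operatorname{diag}(a)y$ of the cube satisfies $y_i\le\bar a_i/a_i$ for all $i$. It follows that $|\det Y|\le Ce^{\bar\tau-\tau}$. It also follows that each $y^j$ ranges over a set of measure at most $e^{\bar\tau-\tau}$; to see this, use as coordinates on $S$ all the $y_i$ except one for which $a_i\le1$.

After integration over $Y$, our integrands are therefore bounded, as functions of $b$, by
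$$C\,(ne^{\alpha\bar\tau})^d\exp(-cne^{\alpha\bar\tau})\prod_ie^{-\max(b_i,0)}.\tag{3.6}$$

Put $\omega=\sqrt{\log n}$. Call $b$ *good* if $b_i<-\omega$ for all $i$ and $|b_i-b_j|>\omega$ for all $i\ne j$. By (3.6), the region where exactly $m$ coordinates are positive, $1\le m\le d-1$, contributes $O((\log n)^{d-1-m})$.

In the negative orthant, the slice $\sum b_i=\tau$ has measure $|\tau|^{d-1}/(d-1)!$ with respect to $db_1\cdots db_{d-1}$. Its part that is not good has measure $O(\omega|\tau|^{d-2})$. So the $b$ that are not good contribute $o((\log n)^{d-1})$ in total.

*Step 3: Good caps.* A good cap is a simplex contained in $[0,e^{-\omega}]^d$. Since $\log w$ is Lipschitz, we have, uniformly on all good caps,
$$p(x)=(1+o(1))\,\frac{w(\sum\log x_i)}{Z\prod x_i}.$$
The substitution $x=r\operatorname{diag}(a)y$, $0<r\le1$, gives $v=(1+o(1))V(\tau)/Z$. By (3.5),
$$d\mu^d=(1+o(1))\,Z^{-d}|\det Y|\prod_jw(\tau+\ell(y^j))\,\varrho^d(dY)\,db.$$

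It remains to identify $\psi_k$. Let $\lambda$ be as in (2.1) and put $\bar\lambda=\sum\lambda_j$. Then
$$(Y\lambda)_i=\frac{\theta_i+\bar\lambda/2}{a_i},\qquad\sum_i(Y\lambda)_i=\bar\lambda.$$
Suppose, for instance, that $a_1<a_2<\cdots<a_d$. These equations first give $\bar\lambda=-2\theta_1+O(e^{-\omega})$, and then
$$a_2Y\lambda=(\theta_2-\theta_1)(e_2-e_1)+O(e^{-\omega}).$$
Thus, for almost every $Y$ and all large $n$, uniformly in such good $b$, the number $J(\mathbf x)$ counts the positive entries of $Y^{-1}(e_1-e_2)$ or of its negative. The choice is determined by the sign of $\theta_2-\theta_1$.

The measure $\varrho$, the function $\ell$ and $|\det Y|$ are invariant under permutations of the coordinates. Hence neither this sign nor the ordering of the $a_i$ affects the limiting integral. Since $w(\tau+\ell)\le Ce^{\alpha\tau}e^{\alpha\ell}$ and $e^{\alpha\ell}\varrho$ is a finite measure, dominated convergence applies. The integral of $\psi_k\,d\mu^d$ over $Y$ equals
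$$Z^{-d}\big(N_k(\tau)+o(e^{d\alpha\tau})\big)\,db,$$
uniformly in good $b$.

*Step 4: Conclusion.* Integrate over the slices and use $\alpha\tau+\log n$ as the remaining variable. By (3.6), dominated convergence allows us to replace the kernels (3.4) by their limits and $|\tau|$ by $(\log n)/\alpha$. Summing over the $2^d$ vertices gives the first formula. For the second, the integrand has the extra factor $d-zV(\tau)$, and
$$z\Phi_k'(z)=z^d\int_{\mathbb R}(d-zV(\tau))N_k(\tau)e^{-zV(\tau)}\,d\tau.\tag{3.7}$$
This proves the proposition. ∎

### 3.3. Proof of Theorem 1.1

Fix $\alpha\in(1,1+\beta/d)$. We take
$$w(\sigma)=e^{\alpha\sigma}(1+\varepsilon\eta(\sigma))$$
with a smooth periodic function $\eta$ to be chosen. For $\varepsilon=0$, identity (3.3) holds for every $T$, so each $\Phi_k$ is constant.

Write $V=V_0+\varepsilon V_1$ and $N_k=N_{k,0}+\varepsilon N_{k,1}+O(\varepsilon^2e^{d\alpha\tau})$. For fixed $\eta$, formula (3.7) gives
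$$z\Phi_k'(z)=\varepsilon D_k[\eta](z)+O(\varepsilon^2),\tag{3.8}$$
uniformly for $z\in[1,M]$, where
$$D_k[\eta](z):=z^d\int_{\mathbb R}\big[(d-zV_0)N_{k,1}-(d+1-zV_0)\,zV_1N_{k,0}\big]e^{-zV_0}\,d\tau.$$

This expression is linear in $\eta$. We first evaluate it on the non-periodic function $\eta(\sigma)=e^{\zeta\sigma}$, where $\zeta>-\alpha$. Put
$$I(\zeta):=\int_Se^{(\alpha+\zeta)\ell}\,d\varrho,\qquad I_k(\zeta):=\int_{S^d}\Psi_k(Y)\,e^{\zeta\ell(y^1)}\prod_je^{\alpha\ell(y^j)}\,\varrho^d(dY).$$
These integrals are finite, $I_k(0)>0$, and
$$I_k(\zeta)\le\|\Psi_k\|_\infty\,I(0)^{d-1}I(\zeta).\tag{3.9}$$
With $c_0=I(0)/(d\alpha)$, and by the symmetry of $\Psi_k$,
$$V_0=c_0e^{\alpha\tau},\qquad V_1=\frac{\alpha I(\zeta)}{(\alpha+\zeta)I(0)}\,e^{\zeta\tau}V_0,\qquad N_{k,0}=I_k(0)e^{d\alpha\tau},\qquad N_{k,1}=d\,I_k(\zeta)e^{(d\alpha+\zeta)\tau}.$$
All integrals converge absolutely, and the substitution $x=zV_0(\tau)$ yields
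$$D_k[e^{\zeta\,\cdot}](z)=\frac{-\zeta\,\Gamma(d+\zeta/\alpha)}{\alpha^2c_0^d\,(c_0z)^{\zeta/\alpha}}\left[d\,I_k(\zeta)-\frac{d\alpha+\zeta}{\alpha+\zeta}\,\frac{I(\zeta)}{I(0)}\,I_k(0)\right].\tag{3.10}$$

Since $d\ge2$, the ratio $(d\alpha+\zeta)/(\alpha+\zeta)$ tends to $+\infty$ as $\zeta\downarrow-\alpha$. By (3.9), we can fix $\zeta\in(-\alpha,0)$ so that the bracket is negative for every $k$. The factor in front of it is positive. Hence
$$D_k[e^{\zeta\,\cdot}](z)<0\qquad\text{for all }k\text{ and all }z>0.$$

Next we make the perturbation periodic. Let $\eta_T$ be smooth and $T$-periodic, equal to $e^{\zeta\sigma}$ on $[-T/3,T/3]$, and between $0$ and $e^{\zeta\sigma}$ on $[-T/2,T/2]$. Then
$$0\le\eta_T(\sigma)\le e^{\zeta\sigma}+e^{-\zeta\sigma}\qquad\text{for all }\sigma\in\mathbb R.$$
By dominated convergence, $D_k[\eta_T]\to D_k[e^{\zeta\,\cdot}]$ uniformly on $[1,M]$ as $T\to\infty$. Fix $T$ so large that $\Lambda:=e^{\alpha T}>M$ and $D_k[\eta_T]<0$ on $[1,M]$ for all $k$.

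Take $\eta=\eta_T$ and $\varepsilon>0$ small. Then $\chi=\alpha+O(\varepsilon)$ and $\chi'=O(\varepsilon)$, so (3.2) holds by our choice of $\alpha$. Thus $g=p^{1/\beta}$, extended by zero to the boundary of the cube, is concave.

By (3.8) and (3.3), $z\Phi_k'(z)$ is bounded above by a negative constant on $\bigcup_m[\Lambda^m,M\Lambda^m]$, for every $k$. Proposition 3.2 now gives the assertion with $c=Z$.

Finally, $p$ is proportional to $q^{\alpha-1}(1+\varepsilon\eta(\log q))$. It is as close to $1$ in $L^1$ as we wish if we choose first $\alpha-1$ and then $\varepsilon$ small. ∎

**Remark 3.3.** The perturbation places a small surplus of mass very close to the boundary. Formula (3.10) expresses that a point falling there destroys, on average, more faces than it creates. Concavity leaves room for such a surplus whenever $\alpha>1$, and leaves none when $\alpha=1$.

## 4. Uniform distributions

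We prove Theorem 1.2. Assume that $\operatorname{Vol}_d(K)=1$ and that $o$ is the origin, and fix $k$. Every vertex of the simplicial polytope $\mathcal P_n$ lies in a $k$-face, so
$$f_0(\mathcal P_n)\le(k+1)f_k(\mathcal P_n).\tag{4.1}$$

### 4.1. Subanalytic bodies

The cap volume $v$ need not be subanalytic, so we approximate it. Let $v_N(\mathbf x)$ be the largest volume of the convex hull of $N$ points in the cap of $\mathbf x$. The volume of the convex hull of $N$ points is a semialgebraic function of these points. Hence $v_N$ is subanalytic.

Define $G_{k,N}$ like $G_k$, with $v_N$ in place of $v$. The function $\psi_k$ takes finitely many values, each on a semialgebraic set. So $G_{k,N}$ is a linear combination of volumes of subanalytic families, and has the form (2.2) near $0$.

*Polytopes.* If $K$ is a polytope, the number of vertices of a cap is bounded, so $v=v_N$ for some $N$. Then $H_k$ has the form (2.2) and is monotone near $0$. The theorem of Bárány and Larman [4] and Efron's identity give $\mathbb Ef_0(\mathcal P_n)\ge c(\log n)^{d-1}$. By (4.1) and Lemma 2.1, $H_k$ is unbounded near $0$. It is therefore non-increasing there, and Lemma 2.2(b) applies.

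*Other subanalytic bodies.* Let $0<\varepsilon<1$. By John's theorem and a net argument, there is $N=N(d,\varepsilon)$ such that $(1-\varepsilon)v\le v_N\le v$. Hence
$$G_{k,N}((1-\varepsilon)t)\le G_k(t)\le G_{k,N}(t).\tag{4.2}$$
We have $G_k(t)>0$ for all $t>0$, since otherwise Lemma 2.1 would give $\mathbb Ef_k(\mathcal P_n)\to0$. So $G_{k,N}(t)$ is asymptotic to a positive multiple of some $t^\rho|\log t|^i$.

By (4.2), $\rho=\lim_{t\downarrow0}\log G_k(t)/\log t$, which does not depend on $N$. Again by (4.2), all limit points of $G_k(xt)/G_k(t)$ as $t\downarrow0$ lie between $(1-\varepsilon)^\rho x^\rho$ and $(1-\varepsilon)^{-\rho}x^\rho$. Letting $\varepsilon\downarrow0$ shows that Lemma 2.2(a) applies with $\gamma=d-\rho$.

It remains to prove that $\gamma>0$. By (4.1), it suffices to bound $\mathbb Ef_0(\mathcal P_n)$ from below by a positive power of $n$.

The extreme points of $K$ form an infinite subanalytic set, which contains a non-degenerate compact subanalytic arc $\mathcal A$. Let $B(x,\delta)$ denote an open ball, and for small $\delta>0$ put
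$$r(\delta):=\inf_{x\in\mathcal A}\operatorname{dist}\big(x,\operatorname{conv}(K\setminus B(x,\delta))\big).$$
If $r(\delta)=0$, then a limit point $x\in\mathcal A$ of a minimizing sequence belongs to the compact set $\operatorname{conv}(K\setminus B(x,\delta/2))$. This is impossible for an extreme point, so $r(\delta)>0$. By Carathéodory's theorem, $r$ is subanalytic. Hence there is $m\ge1$ with $r(\delta)\ge\delta^m$ for small $\delta$.

A ball of small radius $\delta$ centred in $K$ has $\mu$-measure at least $c\delta^d$. A union bound over a net shows that, with probability tending to one, every point of $K$ is within distance $n^{-1/(2d)}$ of the sample.

On this event take $\delta=2n^{-1/(2dm)}$. Every $x\in\mathcal A$ satisfies $\operatorname{dist}(x,\mathcal P_n)<r(\delta)$, so $B(x,\delta)$ contains a vertex of $\mathcal P_n$. Since $\mathcal A$ is connected,
$$f_0(\mathcal P_n)\ge\frac{\operatorname{diam}\mathcal A}{2\delta}\ge cn^{1/(2dm)}.$$
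This completes the subanalytic case.

### 4.2. Bodies of positive affine surface area

Let $h$ be the support function of $K$. By Aleksandrov's theorem, for almost every $u\in\mathbb S^{d-1}$ there are a point $x_u\in\partial K$ and a non-negative quadratic form $Q_u$ on $u^\perp$ such that
$$h_{K-x_u}(u+y)=\tfrac12Q_u(y)+o(|y|^2),\qquad y\in u^\perp,\ y\to0.\tag{4.3}$$
The affine surface area is
$$\Omega(K)=\int_{\mathbb S^{d-1}}(\det Q_u)^{d/(d+1)}\,du;$$
see [19, Section 10.5]. We show that, if $\Omega(K)>0$, then
$$H_k(t)\sim c_{d,k}\,\Omega(K)\,t^{-(d-1)/(d+1)},\qquad t\downarrow0,\tag{4.4}$$
with $c_{d,k}>0$. Lemma 2.2(a) then finishes the proof. The corresponding asymptotics of $\mathbb Ef_k(\mathcal P_n)$ are due to Schütt [21] for $k=0$ and to Reitzner [17] for smooth bodies of positive curvature.

Let $L(u,t)$ be the section of $K$ that cuts off a cap of volume $t$ in direction $u$, and let $A(u,t)$ be its $(d-1)$-volume. Let $\mathbf Z$ consist of $d$ independent uniform points $Z^1,\ldots,Z^d$ in $L(u,t)$, and put
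$$R_k(u,t):=\frac{\mathbb E[\psi_k(\mathbf Z)\operatorname{Vol}_{d-1}(\operatorname{conv}\mathbf Z)]}{A(u,t)}\in[0,2^d].$$
For small $t$, the affine Blaschke–Petkantschin formula [20, Section 7.2] gives
$$G_k(t)=(d-1)!\int_0^t\int_{\mathbb S^{d-1}}A(u,r)^dR_k(u,r)\,du\,dr.\tag{4.5}$$

*Step 1: The sections.* Fix $u$ satisfying (4.3), and let $\delta$ be the height of the cap. At $y\in u^\perp$, the support function of $L(u,t)-x_u$ equals
$$\inf_{\lambda\in\mathbb R}\big[h_{K-x_u}(y+\lambda u)+\lambda\delta\big].$$
The bracket is convex in $\lambda$. For $\lambda=\rho/\sqrt\delta$ with $\rho>0$ fixed, (4.3) shows that it equals $\sqrt\delta\,\big(Q_u(y)/(2\rho)+\rho+o(1)\big)$. So the infimum is at most $\sqrt\delta\,\big(\sqrt{2Q_u(y)}+o(1)\big)$. By convexity, equality holds if $Q_u(y)>0$.

If $\det Q_u>0$, the section, translated by $-x_u+\delta u$ and divided by $\sqrt\delta$, therefore converges to the ellipsoid with support function $\sqrt{2Q_u}$. In this case $t\sim2A\delta/(d+1)$. If $\det Q_u=0$, then $A=o(\delta^{(d-1)/2})$, while $t\ge A\delta/d$. In both cases
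$$\frac{A(u,t)^{d+1}}{t^{d-1}}\longrightarrow c_d\det Q_u,\qquad c_d>0.\tag{4.6}$$

*Step 2: The weights.* Suppose that $\det Q_u>0$. We may assume that $x_u\notin\mathbb R\theta$. Indeed, this line contains only two boundary points, and $Q_u$ vanishes almost everywhere on any set where $x_u$ is constant.

Write $Z^j=x_u-\delta u+\sqrt\delta\,W^j$ with $W^j\in u^\perp$. The coefficients in (2.1) satisfy $\sum\lambda_j=\langle\theta,u\rangle/(h(u)-\delta)$. Hence
$$\sum_j\sqrt\delta\,\lambda_j\to0,\qquad\sum_j\sqrt\delta\,\lambda_jW^j\to\theta':=\theta-\frac{\langle\theta,u\rangle}{h(u)}x_u\ne0.$$
In the limit, the $W^j$ are uniform in an ellipsoid, and $J$ counts the positive entries of the solution of
$$\sum\lambda_j'=0,\qquad\sum\lambda_j'W^j=\theta'.$$
Mapping the ellipsoid linearly to a ball and using rotation invariance, we see that $R_k(u,t)$ converges to a constant depending only on $d$ and $k$. This constant is positive, because $J=d-1$ with positive probability.

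*Step 3: Uniform integrability.* The centroids of the caps of volume $t$ bound a convex body $K_t\subset K$, the Ulam floating body [14]. The gradient of its support function at $u$ is the centroid of the cap in direction $u$. Differentiating this centroid at fixed volume gives Dupin's formula for the Hessian on $u^\perp$, namely
$$\frac1t\int_{L(u,t)}(x-\bar x)\otimes(x-\bar x)\,dx,$$
where $\bar x$ is the centroid of the section; see [18]. No smoothness of $K$ is needed here, because the section varies continuously with a hyperplane meeting the interior of $K$.

Among sets of given volume, ellipsoids minimize the determinant of the inertia matrix. So the determinant of this Hessian is at least $cA^{d+1}/t^{d-1}$. The integral of the determinant over the sphere is the surface area of $K_t$, which does not exceed that of $K$. Therefore
$$\sup_{0<t<1}\int_{\mathbb S^{d-1}}\frac{A(u,t)^{d+1}}{t^{d-1}}\,du<\infty.$$

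The functions $t^{-d(d-1)/(d+1)}A^dR_k$ are thus bounded in $L^{(d+1)/d}(\mathbb S^{d-1})$. By (4.6) and Step 2, they converge almost everywhere to a positive multiple of $(\det Q_u)^{d/(d+1)}$. Vitali's theorem and (4.5) give (4.4), and Theorem 1.2 is proved. ∎

## 5. Corollaries and extensions

### 5.1. Projections of uniform random polytopes

For a polytope $P\subset\mathbb R^{d+1}$, let $\Pi_dP$ be its orthogonal projection onto an independent, uniformly distributed $d$-dimensional subspace. The main theorem of [15] establishes monotonicity for random projections of regular polytopes. For uniform random polytopes, projecting away a single dimension can destroy it.

**Theorem 5.1.** *Let $d\ge2$ and $M>1$. There are a convex body $K\subset\mathbb R^{d+1}$ and an integer $n_1>d$ such that the convex hull $K_n$ of $n$ independent uniform points in $K$ satisfies*
$$\mathbb Ef_k(\Pi_dK_{n+1})<\mathbb Ef_k(\Pi_dK_n)\qquad\text{for all }n_1\le n\le Mn_1\text{ and all }0\le k\le d-1.$$

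*Proof.* Take $g$ from Theorem 1.1 with $\beta=1$ and with $2M$ in place of $M$. Choose $n_1$ so that its conclusion holds on $[n_1,Mn_1]$. Consider the convex body
$$K=\{(x,y):x\in[0,1]^d,\ 0\le y\le\delta g(x)\}.$$
Uniform points in $K$ can be written as $(X_i,\delta U_i)$, where $X_i$ has density $g$ and the law of $(X_i,U_i)$ does not depend on $\delta$.

Almost surely, $\Pi_d$ agrees, up to a linear isomorphism, with a map $(x,y)\mapsto x+y\xi$ for a random vector $\xi\in\mathbb R^d$. The $X_i$ are in general position. Hence, for small $\delta$, the convex hull of the points $X_i+\delta U_i\xi$, $i\le n$, has the combinatorial type of $\mathcal P_n$. By bounded convergence, $\mathbb Ef_k(\Pi_dK_n)\to\mathbb Ef_k(\mathcal P_n)$ as $\delta\downarrow0$. The finitely many strict inequalities persist for small $\delta$. ∎

For the projection of the same body onto the fixed subspace $\mathbb R^d$, the full conclusion of Theorem 1.1 holds.

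### 5.2. Large drops for log-concave distributions

In the log-concave class, monotonicity does not even hold up to a factor depending on the dimension.

**Theorem 5.2.** *For every $d\ge2$ and $M>1$ there are a log-concave density on $[0,1]^d$ and arbitrarily large $n<n'$ such that*
$$\mathbb Ef_k(\mathcal P_{n'})<\frac1M\,\mathbb Ef_k(\mathcal P_n)\qquad\text{for all }0\le k\le d-1.$$

*Proof.* For $w(\sigma)=e^{\alpha\sigma}$, the function $\Phi_k$ is the constant
$$\phi_k(\alpha)=d^d\,(d-1)!\,\alpha^{d-1}\,\mathbb E\Psi_k(Y),$$
where the columns of $Y$ are independent with the Dirichlet$(\alpha,\ldots,\alpha)$ distribution.

As $\alpha\to\infty$, the centred columns multiplied by $\sqrt\alpha$ converge to independent non-degenerate Gaussian vectors in the hyperplane $\sum y_i=0$. The function $\Psi_k$ is homogeneous of degree $d-1$ under positive homotheties of the hyperplane containing $S$. By Fatou's lemma, $\liminf\alpha^{(d-1)/2}\mathbb E\Psi_k(Y)>0$, so $\phi_k(\alpha)\to\infty$. Fix $\alpha_0>2$ with $\phi_k(\alpha_0)>M\phi_k(2)$ for all $k$.

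Let $\chi_0:\mathbb R\to[2,\alpha_0]$ be smooth and $1$-periodic, equal to $\alpha_0$ near $0$ and to $2$ near $1/2$. Put
$$w(\sigma)=\exp\int_0^\sigma\chi_0(r/T)\,dr.$$
This function is admissible. For large $T$ it satisfies (3.2) with $\beta=2d\alpha_0$, so the density (3.1) is log-concave.

Replacing $w$ by $w(\sigma_0+\cdot)/w(\sigma_0)$ replaces $\Phi_k(z)$ by $\Phi_k(z/w(\sigma_0))$. For $\sigma_0=0$ and $\sigma_0=T/2$, these shifted functions converge pointwise as $T\to\infty$ to $e^{\alpha_0\sigma}$ and $e^{2\sigma}$, respectively. They always lie between these two exponentials. Dominated convergence gives
$$\Phi_k(1)\to\phi_k(\alpha_0),\qquad\Phi_k(1/w(T/2))\to\phi_k(2).$$

Fix $T$ large, and let $\Lambda=e^{\alpha T}$, where $\alpha$ is the exponent of $w$. By (3.3), there is $z>1$ with $\Phi_k(1)>M\Phi_k(z)$ for all $k$. The claim follows from Proposition 3.2 with $n=\lfloor Z\Lambda^m\rfloor$, $n'=\lfloor Zz\Lambda^m\rfloor$ and $m\to\infty$. ∎

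## References

[1] F. Affentranger and J. A. Wieacker. On the convex hull of uniform random points in a simple $d$-polytope. *Discrete Comput. Geom.* 6 (1991), 291–305.

[2] D. Aiger. Monotonicity of expected face numbers of random polytopes in $\mathbb R^3$. arXiv:2612.05819 (2026).

[3] I. Bárány and C. Buchta. Random polytopes in a convex polytope, independence of shape, and concentration of vertices. *Math. Ann.* 297 (1993), 467–497.

[4] I. Bárány and D. G. Larman. Convex bodies, economic cap coverings, random polytopes. *Mathematika* 35 (1988), 274–291.

[5] M. Beermann and M. Reitzner. Monotonicity of functionals of random polytopes. arXiv:1706.08342 (2017).

[6] F. Besau, A. Gusakova and C. Thäle. Random polytopes in convex bodies: bridging the gap between extremal containers. arXiv:2411.19163 (2024).

[7] N. H. Bingham, C. M. Goldie and J. L. Teugels. *Regular Variation.* Cambridge University Press, 1987.

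[8] G. Bonnet, J. Grote, D. Temesvari, C. Thäle, N. Turchi and F. Wespi. Monotonicity of facet numbers of random convex hulls. *J. Math. Anal. Appl.* 455 (2017), 1351–1364.

[9] C. Borell. Convex set functions in $d$-space. *Period. Math. Hungar.* 6 (1975), 111–136.

[10] R. Cluckers and D. J. Miller. Stability under integration of sums of products of real globally subanalytic functions and their logarithms. *Duke Math. J.* 156 (2011), 311–348.

[11] G. Comte, J.-M. Lion and J.-P. Rolin. Nature log-analytique du volume des sous-analytiques. *Illinois J. Math.* 44 (2000), 884–888.

[12] O. Devillers, M. Glisse, X. Goaoc, G. Moroz and M. Reitzner. The monotonicity of $f$-vectors of random polytopes. *Electron. Commun. Probab.* 18 (2013), no. 23.

[13] L. van den Dries and C. Miller. Geometric categories and o-minimal structures. *Duke Math. J.* 84 (1996), 497–540.

[14] H. Huang, B. A. Slomka and E. M. Werner. Ulam floating bodies. *J. Lond. Math. Soc.* 100 (2019), 425–446.

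[15] Z. Kabluchko and C. Thäle. Monotonicity of expected $f$-vectors for projections of regular polytopes. arXiv:1704.02496 (2017).

[16] Z. Kabluchko, C. Thäle and D. Zaporozhets. Beta polytopes and Poisson polyhedra: $f$-vectors and angles. *Adv. Math.* 374 (2020), 107333.

[17] M. Reitzner. The combinatorial structure of random polytopes. *Adv. Math.* 191 (2005), 178–208.

[18] D. Ryabogin. On bodies floating in equilibrium in every orientation. arXiv:2010.09565 (2020).

[19] R. Schneider. *Convex Bodies: The Brunn–Minkowski Theory.* Second edition, Cambridge University Press, 2014.

[20] R. Schneider and W. Weil. *Stochastic and Integral Geometry.* Springer, 2008.

[21] C. Schütt. Random polytopes and affine surface area. *Math. Nachr.* 170 (1994), 227–249.

[22] V. H. Vu. Sharp concentration of random polytopes. *Geom. Funct. Anal.* 15 (2005), 1284–1318.

[23] G. M. Ziegler. *Lectures on Polytopes.* Springer, 1995.
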